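\documentclass[12pt]{elsarticle}
\usepackage{amsfonts,amssymb,amsmath}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\eop{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\begin{document}
\begin{frontmatter}
\title{A unified classification of the sequences of rational functions of Newton type with a three-term recurrence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Verde-Star determined when the eigenfunctions of an operator that is bidiagonal in a Newton basis satisfy a three-term recurrence relation, assuming that the nodes, the eigenvalues, and the coefficients have a prescribed form. We prescribe none of them. We also allow the basis to have poles, and all three coefficients of the recurrence to be linear in the variable, as they are for biorthogonal rational functions.

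For a nondegenerate sequence we prove that the recurrence forces the eigenvalues to satisfy $s_{k+3}=z(s_{k+2}-s_{k+1})+s_k$ for all large $k$, although not always for all $k$. When $z\ne-1$ we find all the nondegenerate solutions. They form four classes, whose generic members are balanced ${}_{4+d}\phi_{3+d}$ series, with $0\le d\le3$ and parameters that depend algebraically on the variable. For $z=-1$ we obtain a criterion, but not an explicit list. For pencils of bidiagonal operators we prove that consecutive eigenvalues eventually lie on a symmetric biquadratic curve.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Almost all the families in the Askey and $q$-Askey schemes \cite{KLS} consist of eigenfunctions of an operator that is bidiagonal in a Newton basis. Such an operator depends on three sequences of numbers. The main theorem of Verde-Star \cite[Theorem 6.1]{VS} assumes that these sequences satisfy certain linear difference equations, and finds the initial values for which the eigenfunctions satisfy a three-term recurrence relation.

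In this paper we extend that theorem from polynomials to rational functions, and we remove the assumed difference equations. Our recurrences are those of the theory of biorthogonal rational functions of Ismail and Masson \cite{IM} and Zhedanov \cite{Zh}. Two new phenomena appear. The terms of the series may contain an additional polynomial factor of degree at most three, and finitely many points of the lattice of eigenvalues may be missing.

For orthogonal polynomials, Vinet and Zhedanov \cite{VZ} derived the nodes and the coefficients from eigenvalues of classical form, and conjectured that no other eigenvalues occur. The resulting families are organized in \cite{Ko} and \cite{VS2}. For nondegenerate sequences of rational functions we show that the analogue of the conjecture is false as stated, and true from some index on.

The best known hypergeometric biorthogonal rational functions are those of Wilson \cite{Wi} and of Spiridonov and Zhedanov \cite{SZ}. They satisfy a second three-term equation, in the variable, and the partial classification in \cite{Trio} assumes such an equation. We do not assume it. The idea of solving a pencil of two difference operators that are bidiagonal in a common basis, which underlies the case $d=0$ of our construction, is used in \cite{TVZ}; see also \cite{GM}. Hypergeometric series with a polynomial factor that satisfy second-order differential equations appear in \cite{LVW}. For lattices on biquadratic curves see \cite{Ma}.

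The next section describes the results and the organization of the paper.

\section{Main steps in the classification}
Let $\Lambda$ be the space of polynomials in $t$ of degree at most one. Take $P_0,P_1,\ldots$ and $R_1,R_2,\ldots$ in $\Lambda$, with $P_j$ and $R_k$ linearly independent for all $j,k$. The associated {\sl rational Newton basis} is
$$v_0=1,\qquad v_{k+1}=v_k\,P_k/R_{k+1},\qquad k\ge0. \eqno(2.1)$$
Its {\sl nodes} are the zeros of the $P_k$, and its poles are the zeros of the $R_k$. They may be repeated or infinite. Let $h_0,h_1,\ldots$ be pairwise distinct complex numbers, and put $\cD v_k=h_kv_k+v_{k-1}$, with $v_{-1}=0$. The equation $\cD u_n=h_nu_n$ has the solution
$$u_n(t)=\sum_{k=0}^n w_k(h_n)\,v_k(t),\qquad w_k(s)=\prod_{j=0}^{k-1}(s-h_j). \eqno(2.2)$$
For $P_k=t-x_k$ and $R_k=g_k$ these are the polynomials of \cite{VS}, up to constant factors.

We say that {\sl the recurrence holds at $n$} if there are $C_1,C_0,C_{-1}\in\Lambda$, depending on $n$ and not all zero, such that
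$$C_1u_{n+1}+C_0u_n+C_{-1}u_{n-1}=0. \eqno(2.3)$$
Some trivial solutions have to be excluded. For example, $P_k=1$ and $R_k=t-h_k$ give $u_n=(t-h_0)/(t-h_n)$, which satisfies (2.3) for every choice of the $h_k$. We call $\{u_n\}$ {\sl nondegenerate} if the following conditions hold.
\begin{enumerate}
\item[(N1)] The rational function $u_n$ has degree exactly $n$ for all large $n$.
\item[(N2)] The sequence has no two-term recurrence, even with a remainder. That is, if $X$ is a finite-dimensional space of rational functions, then only finitely many $n$ admit a nonzero pair $(a,b)\in\Lambda^2$ with $au_{n+1}+bu_n\in X$.
\end{enumerate}
Orthogonal polynomial sequences are nondegenerate. Indeed, $au_{n+1}+bu_n$ is then a combination of $u_{n-1},\ldots,u_{n+2}$, and it is nonzero for $n\ge2$ because $u_n$ and $u_{n+1}$ are coprime.

Suppose that $\{u_n\}$ is nondegenerate and that the recurrence holds at all large $n$. The first step shows that there is a number $z$ such that the eigenvalues satisfy
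$$s_{k+3}=z(s_{k+2}-s_{k+1})+s_k \eqno(2.4)$$
for all large $k$. The second step constructs, for $z\ne-1$, a class $\cR$ of solutions of (2.3) with
$$\frac{v_{k+1}}{v_k}=-\frac{\pi_{k+1}}{\pi_k}\,\frac{p_k}{r_{k+1}},\qquad r_k=\delta_k+h_{k-1+d/2}\,p_k,\qquad r_0=0. \eqno(2.5)$$
Here $p_k$ and $\delta_k$ are solutions of (2.4) with values in $\Lambda$. Their determinant is a binary quartic, and $\pi$ is a divisor of it of degree $d\le3$. The last step shows that every nondegenerate solution with $z\ne-1$ comes from $\cR$, after omitting finitely many members. This is our main result, Theorem 6.2.

Section 3 contains preliminary material, and Section 4 deals with the eigenvalues. Section 5 gives a criterion for (2.3) that is valid for every $z$. In Section 6 we construct $\cR$ and state the main theorem. Section 7 contains examples, and Section 8 contains the proof of the main theorem.

\section{Preliminary material}
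In this section and the next we treat the more general problem $\cD_1u_n=h_n\cD_2u_n$, where
$$\cD_1v_k=h_kv_k+e_kv_{k-1},\qquad \cD_2v_k=v_k+e_k'v_{k-1},$$
and $e_k\ne e_k'h_n$ for all $k\ge1$ and $n\ge0$. Its solutions are the sums in (2.2), with
$$w_k=\phi_0\phi_1\cdots\phi_{k-1},\qquad \phi_k(s)=\frac{s-h_k}{e_{k+1}-e_{k+1}'s}. \eqno(3.1)$$
We recover $\cD$ when $e_k=1$ and $e_k'=0$.

Choose $R_0\in\Lambda$ independent of $P_0$, and define linear functionals $A_k,B_k$ on $\Lambda$ by $c=A_k(c)R_k-B_k(c)P_k$. Since $P_kv_k=R_{k+1}v_{k+1}$, every finitely supported sequence $\mu_k\in\Lambda$ satisfies
$$\sum_{k\ge0}\mu_kv_k=A_0(\mu_0)R_0v_0+\sum_{k\ge0}\bigl(A_{k+1}(\mu_{k+1})-B_k(\mu_k)\bigr)R_{k+1}v_{k+1}. \eqno(3.2)$$
At the zero of $R_k$ the function $v_k$ has a pole of higher order than its predecessors, so the $v_k$ are linearly independent. If $V$ is the span of $v_0,\ldots,v_m$, then $R_0v_0,\ldots,R_{m+1}v_{m+1}$ span $V+tV$, whose dimension is at least $m+2$. Hence the $R_kv_k$ are also linearly independent.

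For $c\in\Lambda$ put $F_{-1}(c,s)=A_0(c)$ and, for $k\ge0$,
$$F_k(c,s)=w_k(s)\,\ell_k(c,s),\qquad \ell_k(c,s)=A_{k+1}(c)\phi_k(s)-B_k(c).$$
By (3.2),
$$c\,u_n=\sum_{k=-1}^{n}F_k(c,h_n)\,R_{k+1}v_{k+1}, \eqno(3.3)$$
and $F_k(c,h_n)=0$ for $k>n$. Thus (2.3) consists of $n+3$ equations in six unknowns, and the recurrence always holds at $n=1$ and $n=2$.

We call a finite set of points $s_i$ {\sl dependent} if there are $c_i\in\Lambda$, not all zero, with $\sum_iF_k(c_i,s_i)=0$ for all $k\ge-1$. The recurrence holds at $n$ if and only if $\{h_{n-1},h_n,h_{n+1}\}$ is dependent. Condition (N2) means that, for each $k_1$, the system
$$F_k(a,h_{n+1})+F_k(b,h_n)=0,\qquad k\ge k_1, \eqno(3.4)$$
has a nonzero solution for only finitely many $n$.

\begin{lemma}
If $\{u_n\}$ is nondegenerate, there is $n_0$ with the following properties.
\begin{enumerate}
\item[(i)] For $n\ge n_0$ the functionals $\ell_{n-1}(\cdot,h_n)$ and $\ell_n(\cdot,h_n)$ are linearly independent.
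\item[(ii)] No two eigenvalues with indices at least $n_0$ form a dependent set. If three of them do, then the two largest indices are consecutive.
\end{enumerate}
\end{lemma}

{\it Proof:} The kernel of $\ell_n(\cdot,h_n)=-B_n$ is spanned by $R_n$. If $\ell_{n-1}(R_n,h_n)=0$, then $R_n+\phi_{n-1}(h_n)P_{n-1}$ is a multiple of $R_{n-1}$. The last two terms of $u_n$ then add up to a multiple of $v_{n-2}P_{n-2}/R_n$, and $u_n$ has degree less than $n$. So (i) follows from (N1).

Consider a relation $\sum c_mu_m=0$ whose last nonzero coefficient is $c_n$, with $n$ large. If $c_{n-1}=0$, the terms $k=n$ and $k=n-1$ in (3.3) give $\ell_n(c_n,h_n)=\ell_{n-1}(c_n,h_n)=0$, contrary to (i). Hence $c_{n-1}\ne0$. By (N2) there must be a third nonzero coefficient. This proves (ii). \eop

We will often use the following principle of {\sl specialization}. Consider a homogeneous linear system with finitely many unknowns, any number of equations, and coefficients in the function field $\K$ of an irreducible variety. At a point where all the coefficients are regular, the dimension of the solution space is at least its dimension over $\K$, with equality outside a proper closed subset. This follows by expressing the rank in terms of minors.

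\section{The sequence of eigenvalues}
\begin{theorem}
Let $\{u_n\}$ be a nondegenerate sequence of solutions of $\cD_1u_n=h_n\cD_2u_n$, and suppose that the recurrence holds at all large $n$. Then there is a symmetric curve $\Gamma$ of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$ whose points over $h_n$ are exactly $(h_n,h_{n-1})$ and $(h_n,h_{n+1})$, for all large $n$. In the case of the operator $\cD$ there is $z\in\C$ such that $h_k$ satisfies (2.4) for all large $k$.
\end{theorem}

{\it Proof:} Let $Y$ be an irreducible component of positive dimension of the Zariski closure of the points $\mathbf h_n=(h_{n-3},\ldots,h_{n+2})$ in $(\mathbb P^1)^6$. The $\mathbf h_n$ that lie on $Y$ are dense in $Y$, even after removing finitely many. The coordinates $s_{-3},\ldots,s_2$ are different nonconstant elements of $\K=\C(Y)$.

We first bound the quotients $w_k(s_i)/w_k(s_j)$. Fix three consecutive positions, and let $i$ and $j$ range over them. By specialization there are $c_i\in\K\otimes\Lambda$, not all zero, such that each vector
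$$\mathbf F_k=\bigl(F_k(c_i,s_i)\bigr)_i\in\K^3$$
has coordinate sum zero. All three $c_i$ are nonzero, by Lemma 3.1(ii). For large $k$, Lemma 3.1(i) shows that the determinant of $\ell_k(\cdot,s)$ and $\ell_{k+1}(\cdot,s)$ is a nonzero rational function of $s$. Hence $\mathbf F_k$ and $\mathbf F_{k+1}$ are not both zero.

Suppose that $\mathbf F_k,\mathbf F_{k+1},\mathbf F_{k+2}$ have rank one for all large $k$. Then all the $\mathbf F_k$ with $k$ large lie on one line, so a fixed nontrivial combination of their last two coordinates vanishes. Specialization gives nonzero solutions of (3.4), with a fixed $k_1$, for infinitely many $n$. This contradicts (N2). Therefore, for $k$ in an infinite set $J$, two of the three vectors are independent.

Divide the $i$-th coordinates of these two vectors by $w_k(s_i)$. We obtain two independent vectors orthogonal to $(w_k(s_i))_i$, which is therefore proportional to their cross product. Their entries are rational expressions of bounded degree in the $s_i$ and the coordinates of the $c_i$. So $w_k(s_i)/w_k(s_j)$ is a quotient of two elements of a fixed finite-dimensional complex subspace of $\K$. Taking degrees in a fixed projective embedding of the normalization of $Y$, we get a constant $D$ such that
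$$\deg\bigl(\hbox{zero divisor of } w_k(s_i)/w_k(s_j)\bigr)\le D,\qquad k\in J. \eqno(4.1)$$

Consider a prime divisor on which $s_i=h_m$, while $s_j$ is not identically equal to an eigenvalue. It is a zero of $w_k(s_i)/w_k(s_j)$ for every $k>m$, so by (4.1) there are only finitely many such divisors. If $s_i$ and $s_j$ were algebraically independent, there would be one for every large $m$. Hence $Y$ is a curve. Moreover, with finitely many exceptions, a point of $Y$ that has one coordinate equal to an eigenvalue has the form $(h_{m_{-3}},\ldots,h_{m_2})$.

Discarding finitely many more points, we may assume that the $m_i$ are large and distinct. By specialization, we may also assume that the same triples of positions are dependent at this point as at almost every $\mathbf h_n\in Y$. Lemma 3.1(ii), applied at our point and at $\mathbf h_n$ respectively, gives:
\begin{enumerate}
\item[(a)] in any three consecutive positions, the two largest $m_i$ are consecutive integers;
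\item[(b)] if three of the $m_i$ are consecutive integers, the last two of their positions are adjacent.
\end{enumerate}

We claim that $|m_1-m_0|=1$. Call $i\in\{-2,-1,0\}$ a jump if $|m_{i+1}-m_i|\ge2$. For a jump put $M=\max(m_i,m_{i+1})$. By (a), both $m_{i-1}$ and $m_{i+2}$ differ from $M$ by one. Then (b) gives
$$m_{i+1}=M,\qquad \{m_{i-1},m_{i+2}\}=\{M-1,M+1\}. \eqno(4.2)$$
Suppose that $0$ is a jump. Then $m_{-1}\ge m_1-1>m_0$, so $-1$ is not a jump, by (4.2). Thus $m_{-1}=m_0+1=m_1-1$. Both neighbours of the integer $m_{-1}$ are now used, so $-2$ is a jump. But then (4.2) gives $m_{-3}\in\{m_0,m_1\}$, which is impossible. This proves the claim.

Let $\Gamma$ be the union of the images of all the components $Y$ under $(s_0,s_1)$ and $(s_1,s_0)$. It is a symmetric curve without horizontal or vertical components. For large $n$ it contains $(h_n,h_{n\pm1})$, and by the claim it has no other point over $h_n$. So it has bidegree $(2,2)$.

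In the case of $\cD$ the function $w_k$ is a polynomial of degree $k$. By (4.1), $s_0$ and $s_1$ then have the same poles, with the same orders. The sum of the two values $s'$ with $(s,s')\in\Gamma$ is therefore a rational function of $s$ that has no finite poles and is $O(s)$ at infinity. Thus $h_{n+1}+h_{n-1}=(z-1)h_n+b$ for some $z,b$ and all large $n$. Subtracting two consecutive equations gives (2.4). \eop

\section{A criterion for the three-term recurrence}
From now on we consider the operator $\cD$. Let $\cV$ be the three-dimensional space of solutions of (2.4) on $\Z$, and let $\lambda\in\cV$ be nonconstant. If $z=-1$ then $\lambda_k=a_0+(-1)^k(a_1+a_2k)$. If $z\ne-1$, write $z=1+q+q^{-1}$ and fix a logarithm of $q$. We then have
$$\lambda_k=a_0+a_1q^k+a_2q^{-k}\quad(q\ne1),\qquad \lambda_k=a_0+a_1k+a_2k^2\quad(q=1),$$
and we use these formulas for complex indices too. They give
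$$\lambda_\xi-\lambda_k=[\xi-k]\,\nu(\xi+k), \eqno(5.1)$$
where $[\xi]=q^{\xi/2}-q^{-\xi/2}$ and $\nu(\xi)=a_1q^{\xi/2}-a_2q^{-\xi/2}$ if $q\ne1$, while $[\xi]=\xi$ and $\nu(\xi)=a_1+a_2\xi$ if $q=1$. Let $\K$ now be the field of rational functions of $q^\xi$, or of $\xi$ if $q=1$.

Call $n\ge1$ {\sl regular} if $\lambda_n\ne\lambda_{-1}$ and each of $\lambda_{n-1},\lambda_n,\lambda_{n+1}$ differs from all the earlier terms with nonnegative index. If $\lambda_0,\lambda_1,\ldots$ are distinct, every $n\ge2$ is regular, because the explicit formulas show that $\lambda_n=\lambda_{-1}$ would imply $\lambda_{n-1}=\lambda_0$.

\begin{lemma}
Let $W_k(s)$, $k\in\Z$, be nonzero rational functions with $W_{k+1}=(s-\lambda_k)W_k$.
\begin{enumerate}
\item[(i)] If $z\ne-1$, the sequences $E^i_k=W_k(\lambda_{\xi+i})/W_{k-1}(\lambda_\xi)$, for $i=1,0,-1$, form a basis of $\K\otimes\cV$.
\item[(ii)] For every $z$, if $W_0=1$ and $n$ is regular, then $\cV$ has a basis $E^1,E^0,E^{-1}$ such that $W_k(\lambda_{n+i})=E^i_k\,W_{k-1}(\lambda_n)$ for all $k\ge0$.
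\end{enumerate}
\end{lemma}

{\it Proof:} We have $E^i_{k+1}/E^i_k=(\lambda_{\xi+i}-\lambda_k)/(\lambda_\xi-\lambda_{k-1})$. By (5.1), up to nonzero factors independent of $k$, the sequences $E^1,E^0,E^{-1}$ are
$$\nu(\xi+k)\nu(\xi+k-1),\quad [\xi-k+1]\nu(\xi+k-1),\quad [\xi-k+1][\xi-k]. \eqno(5.2)$$
These satisfy (2.4), and their values at $k=\xi+1,\xi,\xi-1$ form an invertible triangular matrix. This proves (i).

In (ii) both sides vanish for $k\ge n+2$. So we must show that the quotients $W_k(\lambda_{n+i})/W_{k-1}(\lambda_n)$, for $0\le k\le n+1$, satisfy (2.4). These are finitely many rational identities in $z,\lambda_0,\lambda_1,\lambda_2$, with nonzero denominators. They follow from (i) when $z\ne-1$, and by continuity when $z=-1$. The values at $k=n+1,n,n-1$ again form an invertible triangular matrix. \eop

If $w_k=W_k$ and $\sum_iC_iW_k(s_i)=f_kW_{k-1}(s)$ hold at two consecutive indices $k$ and $k+1$, and $W_{k-1}(s)\ne0$, then the equation $\sum_iF_k(C_i,s_i)=0$ is equivalent to
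$$(s-\lambda_{k-1})\,A_{k+1}(f_{k+1})=B_k(f_k). \eqno(5.3)$$
This leads to a criterion that does not require nondegeneracy.

\begin{theorem}
Let $z$ be arbitrary and $h\in\cV$. The following are equivalent.
\begin{enumerate}
\item[(a)] The recurrence holds at every $n\ge1$.
\item[(b)] The recurrence holds at infinitely many $n$.
\item[(c)] There are polynomials $\epsilon_k(s)$ of degree at most three, not all zero and with $\epsilon_{-1}=0$, such that the sequence
$$f_k=R_k\,\epsilon_{k-1}(s)-P_k\,(s-h_{k-1})\,\epsilon_k(s),\qquad k\ge0, \eqno(5.4)$$
satisfies (2.4) identically in $s$ and $t$.
\end{enumerate}
\end{theorem}

{\it Proof:} Put $\lambda=h$ and assume (b). By Lemma 5.1(ii), the recurrence at $n\ge2$ gives a nonzero $f\in\cV\otimes\Lambda$ that satisfies $A_0(f_0)=0$, and (5.3) with $s=h_n$ for $0\le k\le n$. Every finite subsystem is thus solvable for infinitely many $s$, so the whole system has a nonzero solution over $\C(s)$. After imposing $A_0(f_0)=0$ there are five unknowns, and the coefficients are linear in $s$. Cramer's rule gives a polynomial solution of degree at most four. By (5.3), $\epsilon_k=A_{k+1}(f_{k+1})$ has degree at most three and satisfies (5.4).

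Assume (c) and let $n\ge2$. Dividing the $\epsilon_k$ by a power of $s-h_n$, we may suppose that $f\ne0$ at $s=h_n$. Write this value of $f$ as $\sum_iC_iE^i$, and put $\eta_k=\epsilon_k(h_n)w_k(h_n)$, with $\eta_{-1}=0$. Then
$$\sum_iC_iu_{n+i}=\sum_{k\ge0}(R_k\eta_{k-1}-P_k\eta_k)v_k=0.$$
The recurrence always holds at $n=1$, so we obtain (a), which implies (b). \eop

Take $P_k=t-x_k$, $R_{k+1}=g_{k+1}$, and $\epsilon_k=1$ for $k\ge0$, and put $g_0=0$. Then (c) says that $x_k$ and $g_k-h_{k-1}x_k$ satisfy (2.4). Since $h_kx_{k-1}-h_{k-1}x_k$ is then also a solution, this is the condition of \cite[Theorem 6.1]{VS}, in the form given in Section 10 of that paper.

The same equations give a simple test for (N2).

\begin{lemma}
Let $z\ne-1$ and $h_k=\lambda_k$ for large $k$. If (N2) fails, then for large $k$ the nodes are the values of a rational function of $q^k$ (of $k$, if $q=1$) of degree at most one.
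\end{lemma}

{\it Proof:} Choose $W_k=w_k$ for large $k$. By (3.4) and specialization, the equations (5.3) with $k$ large and $s=\lambda_\xi$ have a nonzero solution $f=C_1E^1+C_0E^0$. By (5.2), $f_k=\nu(\xi+k-1)\tilde f_k$, where $\tilde f_k$ is a combination of $q^{k/2}$ and $q^{-k/2}$, or of $k$ and $1$. With $\sigma=\lambda_{\xi+1/2}$ the equations become
$$(\sigma-\lambda_{k-1/2})A_{k+1}(\tilde f_{k+1})=B_k(\tilde f_k).$$
They therefore have a nonzero solution of the same form that is a polynomial in $\sigma$. Its leading coefficient $f^*$ satisfies $A_k(f^*_k)=0$, so $P_k$ is proportional to $f^*_k$ for large $k$. \eop

\section{The class $\cR$}
Suppose that $q=1$ or that $q$ is not a root of unity. When $z\ne-1$, this is necessary for the eigenvalues to be distinct. By (5.1), all large $n$ are then regular.

Let $\cP_d$ be the space of sequences obtained by evaluating binary forms of degree $d$ at $(q^{k/2},q^{-k/2})$, or at $(k,1)$ if $q=1$. These are distinct points of $\mathbb P^1$, so infinitely many values determine the form. Divisibility always refers to forms. Note that $\cP_2=\cV$, that $\cP_d\subset\cP_{d+2}$ as spaces of sequences, and that a shift of $k$ acts by a linear substitution.

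An element of $\cR$ is determined by the following data:
\begin{enumerate}
\item a nonconstant $\lambda\in\cP_2$ and an integer $d$, with $0\le d\le3$;
\item two sequences $p,\delta\in\cP_2\otimes\Lambda$ such that $\omega=\det(\delta,p)\in\cP_4$ is nonzero and
$$r_k=\delta_k+\lambda_{k-1+d/2}\,p_k \eqno(6.1)$$
satisfies $r_0=0$;
\item a divisor $\pi\in\cP_d$ of $\omega$;
\item rational functions $\gamma_k(t)$ with $\pi_0\gamma_0\ne0$ and
$$r_{k+1}\gamma_{k+1}+p_k\gamma_k=0,\qquad k\ge0. \eqno(6.2)$$
\end{enumerate}
The determinant is taken in the basis $1,t$ of $\Lambda$. If $r_k\ne0$ for $k\ge1$, then $\gamma_0$ determines all the $\gamma_k$. The element of $\cR$ is the sequence
$$S_n(t)=\sum_{k=0}^n\pi_k\,\gamma_k(t)\prod_{i=0}^{k-1}(\lambda_n-\lambda_i). \eqno(6.3)$$

\begin{theorem}
Every sequence $\{S_n\}$ in $\cR$ satisfies a recurrence (2.3) at every regular $n$.
\end{theorem}

{\it Proof:} Put $s=\lambda_n$. For $\epsilon\in\cP_d$ define
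$$\hat\epsilon_k=(s-\lambda_{k-1})\epsilon_k+\lambda_{k-1+d/2}\,\epsilon_{k-1}. \eqno(6.4)$$
The terms in $q^{\pm(1+d/2)k}$ cancel, and so do the terms in $k^{d+2}$ and $k^{d+1}$ if $q=1$. Hence $\hat\epsilon\in\cP_d$. We look for $\epsilon\ne0$ and $f\in\cP_2\otimes\Lambda$ such that
$$\pi_kf_k=\delta_k\epsilon_{k-1}+p_k\hat\epsilon_k=r_k\epsilon_{k-1}+p_k(s-\lambda_{k-1})\epsilon_k. \eqno(6.5)$$
Choose an affine coordinate $y$ on $\mathbb P^1$ in which $\pi$ has degree $d$. The $2\times2$ matrix with columns $\delta$ and $p$ has a Smith form $\mathrm{diag}(\omega_1,\omega_2)$ over $\C[y]$, and $\pi$ divides $\omega_1\omega_2$. So its image in $(\C[y]/(\pi))^2$ has dimension
$$2d-\deg\gcd(\pi,\omega_1)-\deg\gcd(\pi,\omega_2)\le d. \eqno(6.6)$$
Thus divisibility of the middle member of (6.5) by $\pi$ imposes at most $d$ linear conditions on $\epsilon$. Since $\dim\cP_d=d+1$, there is a solution $\epsilon\ne0$. Taking the determinant with $p_k$ gives
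$$\pi_k\det(f_k,p_k)=\omega_k\,\epsilon_{k-1}, \eqno(6.7)$$
so $f\ne0$. Write $f=\sum_iC_iE^i$, as in Lemma 5.1(ii). Then
$$\sum_iC_iS_{n+i}=\sum_{k\ge0}\gamma_k\pi_kf_kW_{k-1}(s)=\sum_{k\ge0}\gamma_k\bigl(r_k\epsilon_{k-1}W_{k-1}(s)+p_k\epsilon_kW_k(s)\bigr).$$
This finite sum is zero, by (6.2) and $r_0=0$. \eop

Our main result is the converse. By Theorem 4.1, the only eigenvalues that it leaves out are those of Bannai--Ito type.

\begin{theorem}
Let $\{u_n\}$ be a nondegenerate sequence of the form (2.2). Suppose that $h_k$ is not eventually a solution of (2.4) with $z=-1$. Then the recurrence holds at all large $n$ if and only if there are a sequence $\{S_n\}$ in $\cR$ and a monic polynomial $\theta$, of degree $m\ge0$, such that, for all large $N$,
$$\theta(s)\,w_N(s)=\prod_{i=0}^{N+m-1}(s-\lambda_i) \eqno(6.8)$$
and
$$\theta(s)\sum_{k=0}^{N-1}v_k(t)\,w_k(s)=\sum_{k=0}^{N+m-1}\pi_k\gamma_k(t)\prod_{i=0}^{k-1}(s-\lambda_i). \eqno(6.9)$$
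If in addition $h_k$ satisfies (2.4) for all $k\ge0$, we can take $m=0$. The condition is then that $h_k=\lambda_k$ and $v_k=\pi_k\gamma_k$ for all $k\ge0$, and it implies the recurrence at every $n\ge1$.
\end{theorem}

Equation (6.8) says that the eigenvalues are the $\lambda_i$ with $m$ terms omitted. For large $n$ we get $h_n=\lambda_{n+m}$ and $u_n=S_{n+m}/\theta(h_n)$. So sufficiency follows from Theorem 6.1 and the fact that the recurrence always holds at $n=1$. Necessity is proved in Section 8.

\section{Some families in $\cR$}
Let $q\ne1$ and $\lambda_k=q^{-k}+aq^k$, with $a\ne0$. For generic data and generic $t$, equation (6.1) lets us write
$$p_k=Cq^{-k}\prod_{i=1}^2(1-b_iq^k),\qquad r_{k+1}=Cq^{-2k-1-d/2}(1-q^{k+1})\prod_{i=1}^3(1-c_iq^k),$$
with $c_1c_2c_3=q^{d+1}ab_1b_2$. If $\pi_k=q^{-dk/2}\prod_{i=1}^d(1-\tau_iq^k)$, then
$$S_n=\pi_0\gamma_0\;{}_{4+d}\phi_{3+d}\left(\begin{matrix}q^{-n},\,aq^n,\,b_1,\,b_2,\,q\tau_1,\ldots,q\tau_d\\ c_1,\,c_2,\,c_3,\,\tau_1,\ldots,\tau_d\end{matrix};q,q\right). \eqno(7.1)$$
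The $b_i$ and $c_i$ are algebraic functions of $t$, and the $\tau_i$ are constants. The pair $(p,\delta)$ has ten free coefficients. Four are absorbed by scaling and by M\"obius transformations of $t$, so six remain, besides $a$ and $q$. The Askey--Wilson polynomials have three. They are obtained with $d=0$ when $b_1b_2$ and the $c_i$ are constant.

We show next that $d=3$ is needed in Theorem 6.2. Take $\lambda_k=k$ and $r_k=kb_k$, where $p_k$ and $b_k$ are quadratic polynomials in $k$, with coefficients in $\Lambda$ and the same leading coefficient. Let $\pi_k$ be the cubic $\det(b_k,p_k)$, and put $\gamma_0=1/\pi_0$. The requirements that $v_k=\pi_k\gamma_k$ be a rational Newton basis and that $\deg u_n=n$ amount to the nonvanishing of countably many polynomials in the coefficients. They hold for $p_k=k^2-t$ and $b_k=(k+1)^2$, so they hold for generic coefficients. So does (N2), by Lemma 5.2.

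For generic coefficients $p$ and $b$ have no scalar factor. Comparing nodes, poles, and degrees, we see that any other data for the same $h_k$ and $v_k$ have the same $p$ and $r$, up to a common constant. Hence they have the same cubic $\pi$, up to a constant.

The polynomial $\theta$ is also needed. Let $M$ be a positive integer, let $\alpha$ be transcendental, and take
$$\lambda_k=k,\quad d=0,\quad \pi_k=\gamma_0=1,\quad p_k=(k+1)^2+\alpha t,\quad r_k=k^2(k-M)+kt.$$
Let $h_0<h_1<\cdots$ be the nonnegative integers other than $M$, and put $W_k=s(s-1)\cdots(s-k+1)$. Then $W_k=w_k$ for $k\le M$, and $W_{k+1}=w_{k+1}+(k+1-M)w_k$ for $k\ge M$. So $u_n=S_{h_n}$ has the form (2.2), with $v_k=\gamma_k$ for $k<M$ and
$$v_k=\gamma_k+(k+1-M)\gamma_{k+1}=\bigl(k+1-\alpha(k+1-M)\bigr)\frac{t\,\gamma_k}{r_{k+1}},\qquad k\ge M.$$
The factor $t$ cancels $r_M=Mt$. Hence $\{v_k\}$ is a rational Newton basis, with nodes $-(k+1)^2/\alpha$ and integer poles. Lemma 5.2 gives (N2).

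For $n\ge M$, the leading coefficient of $u_n$ as a polynomial in $\alpha$ is a nonzero multiple of $t^{n+1}/(r_1\cdots r_{n+1})$, which has degree $n$. Since $\alpha$ is transcendental, no pole of $u_n$ cancels, and (N1) holds. By Theorem 6.1 the recurrence holds at all $n>M$, and thus at every $n$ if $M\le2$. But the $h_k$ do not satisfy (2.4) for all $k$. So the restriction to large $k$ cannot be removed from Theorem 4.1.

\section{The proof of Theorem 6.2}
We prove necessity in three steps. The first step collects the recurrences into one operator. The second recovers $p$, $\delta$, and $\pi$ from the terms with large index, and the third accounts for the initial terms.

By Theorem 4.1 there are $z\ne-1$, $\lambda\in\cV$, and $k_0\ge0$ such that $h_k=\lambda_k$ for $k\ge k_0$. Define $W_k$, for $k\in\Z$, by $W_{k+1}=(s-\lambda_k)W_k$ and $W_k=w_k$ for $k\ge k_0$. Then $W_k=s^k(1+O(1/s))$ at infinity.

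\medskip
{\sl First step.} Put $s=\lambda_\xi$ and $s_i=\lambda_{\xi+i}$, for $i=1,0,-1$. By specialization there are $C_i\in\K\otimes\Lambda$, not all zero, with
$$\sum_iF_k(C_i,s_i)=0,\qquad k\ge-1. \eqno(8.1)$$
By (N2), $C_1\ne0$. Define $TG=\sum_iC_iG(s_i)$ for a rational function $G$. Lemma 5.1(i) gives
$$TW_k=f_k\,W_{k-1}(s),\qquad k\in\Z, \eqno(8.2)$$
where $f=\sum_iC_iE^i\in\K\otimes\cP_2\otimes\Lambda$. For $k\ge k_0$, equation (8.1) is equivalent to (5.3).

For each $k_1\ge k_0$, {\sl the solutions $f$ of the equations (5.3) with $k\ge k_1$ form a space of dimension one over $\K$}. Otherwise the corresponding equations (8.1) would have two independent solutions at $\xi=n$, for all large $n$. There the equation with $k=n+1$ forces $C_1$ to be a multiple of $R_{n+1}$. So some nonzero solution would have $C_1=0$, contrary to (N2).

The coefficients in (5.3) belong to $\C[s]$. After rescaling $T$ we may therefore assume that $f_k=f_k(s)$ is a polynomial in $s$ with coefficients in $\cP_2\otimes\Lambda$. For large $n$, equation (8.2) with $k=n+1$ and $\xi=n$ reads
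$$C_1|_{\xi=n}\;w_{n+1}(h_{n+1})=f_{n+1}(h_n)\,w_n(h_n).$$
Hence $f_k(\lambda_{k-1})\ne0$ for large $k$.

\medskip
{\sl Second step.} Put $\bar\epsilon_k(s)=A_{k+1}(f_{k+1}(s))$. By (5.3),
$$f_k(s)=R_k\bar\epsilon_{k-1}(s)-P_k(s-\lambda_{k-1})\bar\epsilon_k(s),\qquad k\ge k_0. \eqno(8.3)$$
For large $k$ we get $\bar\epsilon_{k-1}(\lambda_{k-1})\ne0$. Therefore $\bar\epsilon_k\ne0$, and
$$\det\bigl(f_k(s),f_k(\lambda_{k-1})\bigr)/(s-\lambda_{k-1})$$
is a nonzero constant multiple of $\bar\epsilon_k(s)$. This expression is a polynomial in $s$ whose coefficients, as sequences in $k$, lie in one of the spaces $\cP_D$. Divide it by the greatest common divisor of its coefficients. We obtain a polynomial $\epsilon_k(s)$ whose coefficients lie in some $\cP_d$ and have no common zero. In particular, $\epsilon_k(s)$ is a nonzero polynomial for every $k\in\Z$. For large $k$ we have $\bar\epsilon_k=\kappa_k\epsilon_k$, with nonzero constants $\kappa_k$.

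Let $j$ be the degree of $\epsilon$ in $s$, and let $\pi\in\cP_d$ be its leading coefficient. By (8.3), $f$ has degree $j+1$, and its leading coefficient $p\in\cP_2\otimes\Lambda$ satisfies $p_k=-\kappa_k\pi_kP_k$ for large $k$. For large $k$ put $r_k=\kappa_{k-1}\pi_kR_k$, and define $\delta_k$ by (6.1). Then (8.3) becomes (6.5), and
$$\frac{v_{k+1}}{v_k}=-\frac{\pi_{k+1}\,p_k}{\pi_k\,r_{k+1}}. \eqno(8.4)$$

By (6.5), the polynomial $\delta_k\epsilon_{k-1}=\pi_kf_k-p_k\hat\epsilon_k$ has its coefficients in $\cP_{d+2}\otimes\Lambda$. Since the coefficients of $\epsilon$ are coprime, $\delta$ belongs to $\cP_2\otimes\Lambda$. This defines $\delta_k$ and $r_k$ for all $k\in\Z$, and (6.5) holds for all $k$. By (6.7) and coprimality, $\pi$ divides $\omega=\det(\delta,p)$. Also $\omega\ne0$, because $\omega_k$ is a nonzero multiple of $\det(R_k,P_k)$ for large $k$.

We claim that {\sl $\pi_k$ and $p_k$ never vanish together}. If they did, (6.5) would give $\delta_k=0$, and the forms $\pi,p,\delta$ would have a common linear factor. Cancel it from (6.5), and call the quotients $\pi',p',\delta'$. The argument just used shows that $\pi'$ divides $\det(\delta',p')$. By (6.6), applied to $\pi'$, equation (6.5) then imposes at most $d-1$ conditions on an unknown $\epsilon\in\K\otimes\cP_d$. So it has two independent solutions, and by (6.7) the corresponding sequences $f$ are independent. For large $k$ both have the form (8.3), with $\bar\epsilon_k=\kappa_k\epsilon_k$, so both satisfy (5.3). This contradicts the first step.

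\medskip
{\sl Third step.} Fix a large $N$, and expand at $s=\infty$:
$$H=\sum_{k=0}^{N-1}v_k(t)w_k(s)=\sum_{k=-\infty}^{N-1}y_k(t)W_k(s).$$
The $y_k$ lie in the span of $v_0,\ldots,v_{N-1}$. For $k\ge N$ put $y_k=v_k$ and $\gamma_k=v_k/\pi_k$, so that (6.2) holds by (8.4). From (3.2) and (8.1) we obtain
$$TH=-A_N(Tw_N)R_Nv_N=-\gamma_Nr_N\epsilon_{N-1}W_{N-1}.$$
At a pole of $s\in\K$ the functions $s_1$ and $s_{-1}$ have poles of the same order as $s$. So we may apply $T$ to the expansion of $H$ term by term, in the completion of $\K$ at that pole. This gives the case $k=N-1$ of the following identity of Laurent series in $1/s$:
$$\sum_{i\le k}y_if_iW_{i-1}=-\gamma_{k+1}r_{k+1}\epsilon_kW_k. \eqno(8.5)$$

Suppose that (8.5) holds for some $k$. The coefficients of $s^{k+j}$ give $y_kp_k=-\pi_kr_{k+1}\gamma_{k+1}$. Since $\pi_k$ and $p_k$ are not both zero, there is a rational function $\gamma_k(t)$ with
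$$y_k=\pi_k\gamma_k,\qquad r_{k+1}\gamma_{k+1}+p_k\gamma_k=0. \eqno(8.6)$$
By (6.5), the term $i=k$ in (8.5) equals $\gamma_k(r_k\epsilon_{k-1}W_{k-1}+p_k\epsilon_kW_k)$. Subtracting it, we get (8.5) for $k-1$. Thus (8.6) holds for all $k\in\Z$.

For all sufficiently negative $k$ the values $\pi_k$, $p_k$, and $r_{k+1}$ are nonzero. So these $\gamma_k$ are all zero or all nonzero. In the second case the $N+1$ functions $y_{k+i}/y_k$, for $0\le i\le N$, are linearly dependent for all such $k$. They are products of the quotients on the right of (8.4), so their Wronskian in $t$ is a rational function of $t$ and of $q^k$ (or $k$). It must vanish identically. Then $v_k,\ldots,v_{k+N}$ are linearly dependent for large $k$, which is false.

Hence there is a least index $-m$ with $\gamma_{-m}\ne0$, and (8.6) gives $r_{-m}=0$. If $\pi_{-m}$ were zero, we would have $p_{-m}\ne0$, and (6.5) would give $\epsilon_{-m}=0$. So $\pi_{-m}\ne0$. On the other hand $\omega_{-m}=\det(r_{-m},p_{-m})=0$. Therefore $\pi$ is a proper divisor of the quartic $\omega$, and $d\le3$.

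We now have
$$H=W_{-m}(s)\sum_{k=-m}^{N-1}y_k(t)\prod_{i=-m}^{k-1}(s-\lambda_i). \eqno(8.7)$$
Comparing the coefficients of $v_0$ shows that $\theta=1/W_{-m}$ is a polynomial. It is monic of degree $m$, so $m\ge0$. Shift the indices of $\lambda,p,\delta,\pi,\gamma$ so that $-m$ becomes $0$. The new data define an element of $\cR$. The equations $W_N=w_N$ and (8.7) become (6.8) and (6.9), and they remain true when $N$ increases.

Finally, if $h_k$ satisfies (2.4) for all $k\ge0$, we can take $k_0=0$. Then $y_k=0$ for $k<0$, while $y_{-m}\ne0$. So $m=0$. \eop

\section{Final remarks}
Our results fall short of an explicit list in two cases. The first is $z=-1$. Theorems 4.1 and 5.1 include this value, but we have not solved (5.4) explicitly. The even and the odd indices then lie on two different lines, and the leading coefficient $\pi$ used in Section 8 may vanish on one of them.

The second is the pencil $\cD_1-h\cD_2$, which is the setting of the elliptic functions of \cite{SZ}. For this problem Theorem 4.1 determines the eigenvalues from some index on, but we have not determined the remaining data.

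We have classified recurrence relations. It would be interesting to find explicit biorthogonality measures for the families (7.1).

\end{document}
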